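\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\prop{\mathsf{Prop}}
\newcommand\type{\mathsf{Type}}
\newcommand\bool{\mathsf{bool}}
\newcommand\nat{\mathsf{nat}}
\newcommand\true{\mathsf{true}}
\newcommand\false{\mathsf{false}}
\newcommand\tot{\mathsf{tot}}
\newcommand\eqrec{\mathsf{Eq\_rec}}
\newcommand\T{\mathrm{T}}
\newcommand\AC{\mathrm{AC}}
\newcommand\EXT{\mathrm{EXT}}
\newcommand\SEL{\mathrm{SEL}}
\newcommand\EM{\mathrm{EM}}
\newcommand\Val{\mathrm{Val}}
\newcommand\conv{=_{\beta\varepsilon}}
\newcommand\Pow{\mathcal{P}}
\newcommand\I{\mathcal{I}}
\newcommand\car[1]{\underline{#1}}
\newcommand\pair[2]{\langle #1,#2\rangle}
\newcommand\sem[1]{[\![#1]\!]}
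\newcommand\code[1]{\ulcorner #1\urcorner}

\begin{document}

\title[The exact strength of choice]{The exact strength of choice in proof-irrelevant type theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a type theory whose conversion rule disregards proofs, Werner derived the decidability of equality from the axiom of choice. Park recently showed that the excluded middle does not follow. We determine what does. Choice implies Markov's principle and the excluded middle for all arithmetical formulas, and its propositional logic is exactly G\"odel--Dummett logic. In the presence of function extensionality, a sentence of second-order logic follows from choice if and only if it is valid in Kripke models over ordinals, provably in set theory with finitely many inaccessibles. We identify the weakest hypothesis that can replace extensionality in this theorem, and we show that the resulting second-order propositional logic is decidable.
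\end{abstract}

\maketitle

\section{Introduction}

\noindent Users of a proof assistant commonly add axioms to its type theory, and they need to know which logic they get in return. For the axiom of choice (AC), the answer depends on how extensional the theory is. In a topos or in set theory, choice implies the excluded middle (EM)~\cite{Dia,GM}. In a type theory $\T$ with proof-irrelevant conversion, Werner~\cite{W} showed that it makes every equality decidable, and left open whether EM follows. Park~\cite{Park} has recently shown that it does not. The logic of choice is therefore neither intuitionistic nor classical. The purpose of this article is to identify it. We prove the following.

\begin{enumerate}[(1)]
\item The propositional formulas provable in $\T+\AC$ are exactly those of G\"odel--Dummett logic, which is intuitionistic logic extended by $(P\to Q)\vee(Q\to P)$ (Theorem~\ref{thm:prop}).

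\item $\T+\AC$ proves Markov's principle, and EM for every formula of first-order arithmetic (Theorem~\ref{thm:markov}).

\item With function extensionality (EXT), the whole second-order logic of choice is the logic of ordinals. A sentence is provable in $\T+\AC+\EXT$ if and only if set theory with finitely many inaccessibles proves that it holds in all small Kripke models whose frame is an ordinal (Theorem~\ref{thm:main}). The same goes for extensional sentences of any finite order. For second-order propositional sentences this gives a decision procedure.
\end{enumerate}

\noindent The third point is our main result. It does not need all of EXT, but only a principle SEL, saying that decidable equivalence relations have systems of representatives. Since SEL is itself one of the sentences valid over ordinals, no weaker hypothesis will do. We do not know whether SEL already follows from AC.

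The idea of the proof is that choice makes $\prop$, ordered by reverse implication, behave like an ordinal. One would like to apply the validity of a sentence to this very ordinal, inside the theory. But validity is a statement of classical mathematics, and implication is not decidable. We show that the theory contains enough classical mathematics, and that implication can be decided up to a controlled error. Running the argument twice then removes the error.

\medskip
{\bf Related work~} Bell~\cite{Bell1,Bell2} showed that Hilbert's $\varepsilon$-operator yields the G\"odel--Dummett axiom but not EM, and he used ordinals as truth values for the latter point. Maietti, Pasquali and Rosolini~\cite{MPR} study the same truth values in triposes. The $\varepsilon$-operator is too strong for our setting: applied to the predicate ``the first component is $\true$'' on $\{b:\bool\mid b=\false\vee P\}$, it decides $P$. The closest work is Park's~\cite{Park}. He extends ordinal truth values to dependent types by means of {\em staged sets}, and shows that global choice is consistent with $\neg\EM$. The models of Section~\ref{sec:sem} are his. What we add are the derivations of Section~\ref{sec:alone} and the completeness of these models. That choice turns universes into inaccessible cardinals is known in the presence of EM~\cite{W97,Car}; in Section~\ref{sec:classical} we have to do without EM. Principles similar to SEL occur in Carlstr\"om's analysis of extensional choice~\cite{Carl}.

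\section{The theory}

\subsection{Terms and conversion}
We work in the theory $\T$ of~\cite[\S2]{W}, and recall only what we need. There is an impredicative sort $\prop:\type(0)$ and there are cumulative sorts $\type(i)$, which do not include $\prop$. There are dependent products; in particular $P\to A:\type(i)$ when $P:\prop$ and $A:\type(i)$. There are sums $\Sigma x:A.B$, with $A$ in $\type(i)$ and $B$ in $\type(i)$ or in $\prop$. The sum is in $\type(i)$ in both cases, and is written $\{x:A\mid B\}$ in the second. As data types we take $\bool$ and $\nat$, with their induction principles and their recursors into every $\type(i)$.

The connectives, $\exists$ and Leibniz equality have their usual impredicative definitions. Given $C:A\to\type(i)$, $p:C\,a$ and $e:a=b$, the term $\eqrec\,A\,C\,a\,b\,p\,e$ has type $C\,b$. It reduces to $p$ when $a$ and $b$ are convertible. No $\eta$-rule is assumed.

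Every raw term has a tag, $*$ for proofs and $\diamond$ otherwise. The conversion $\conv$ is generated by the computation rules, restricted so as to respect tags, and by the erasure of subterms of tag $*$. We also mark a product as $\Pi^*$ if it is formed in $\prop$, and as $\Pi^\diamond$ otherwise.\footnote{In~\cite[\S7]{W} this mark is left implicit, and the semantics reads it off the typing context.} As usual in pure type systems, the rule for abstraction has the formation of its product as a premise.

We use three facts from~\cite[\S3]{W}. Tags are preserved by reduction, and by substituting for a variable a term of the same tag. Reduction on raw terms is Church--Rosser. A well-typed term has tag $*$ exactly when its type is a proposition. We do not use normalization, which fails~\cite{AbCo}.

Proof-irrelevance enters our derivations through the next lemma.

\begin{lem}[Irrelevance]\label{lem:irr}\leavevmode
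\begin{enumerate}[\em(1)]
\item If $P:\prop$, $f:P\to A$ and $h,h':P$, then $f\,h\conv f\,h'$ and
\[\lambda k:P.f\,k\ \conv\ \lambda k:P.f\,h.\]
\item If $a=b$, then $\pair ap=\pair bq$ in $\{x:A\mid P\,x\}$.
\item If $\pair Aa=\pair Ab$ in $\Sigma B:\type(i).B$, then $a=b$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), erase the proofs. For (2), the property $\forall q:P\,y.\ \pair ap=\pair yq$ holds of $y=a$ by conversion, hence of $y=b$. For (3), consider the property of $z$ which says that, for every $e:\pi_1z=A$, transporting $\pi_2z$ along $e$ with $\eqrec$ gives $a$. It holds of $\pair Aa$ by the reduction rule, hence of $\pair Ab$. Taking reflexivity for $e$ gives $b=a$.
\end{proof}

\subsection{Axioms}
Each axiom is assumed for $A,B:\type(i)$, at every level $i$.
\[
\begin{array}{ll}
(\AC)&\forall R.\ (\forall x:A.\exists y:B.R\,x\,y)\to\exists f:A\to B.\forall x.R\,x\,(f\,x)\\[3pt]
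(\EXT)&\forall f,g:A\to B.\ (\forall x.f\,x=g\,x)\to f=g
\end{array}
\]
A proposition $P$ is {\em decidable} if $P\vee\neg P$, and {\em stable} if $\neg\neg P\to P$. These words apply to predicates pointwise. The axiom SEL says that for every decidable equivalence relation $R$ on $A$ there is $S:A\to\prop$ with
\[(\forall x.\exists y.\ R\,x\,y\wedge S\,y)\ \wedge\ (\forall y,y'.\ S\,y\to S\,y'\to R\,y\,y'\to y=y').\]
Under AC, the existence of $S$ is equivalent to that of a {\em representative function} $r:A\to A$, that is, one satisfying $R\,x\,(r\,x)$ and $R\,x\,y\to r\,x=r\,y$. (Given $r$, let $S\,y\equiv(r\,y=y)$.)

Our goals are always propositions, so we freely name the functions provided by AC. We also use AC with a proposition as domain: from $P\to\exists y:B.R\,y$ we get $f:P\to B$ with $\forall h.R\,(f\,h)$, by applying AC to $\{b:\bool\mid P\}$.

\begin{lem}\label{lem:sel}
$\T+\AC+\EXT$ proves $\SEL$.
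\end{lem}
\begin{proof}
The argument is the usual one. By AC there is $c:A\to A\to\bool$ with $c\,x\,y=\true\leftrightarrow R\,x\,y$. By EXT, $c\,x=c\,y\leftrightarrow R\,x\,y$. By AC again there is
\[s:\{u:A\to\bool\mid\exists x.c\,x=u\}\to A\]
with $c\,(s\,z)=\pi_1z$. Let $r\,x\equiv s\,\pair{c\,x}{p_x}$, where $p_x$ is the evident proof. By Lemma~\ref{lem:irr}(2), $r$ is a representative function.
\end{proof}

\section{Consequences of choice alone}\label{sec:alone}

\noindent In this section we reason in $\T+\AC$. We start from Werner's theorem~\cite[\S6.1]{W}: for every $A:\type(i)$, equality on $A$ is decidable. We apply it to types of the form $P\to A$. On these, Lemma~\ref{lem:irr}(1) does the work of extensionality.

\subsection{Linearity}

\begin{lem}[Linearity]\label{lem:lin}
For all $Q,R:\prop$, we have $(Q\to R)\vee(R\to Q)$.
\end{lem}
\begin{proof}
Let $P\equiv Q\vee R$. By AC there is $f:P\to\bool$ such that, for all $h:P$,
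\[(f\,h=\true\wedge Q)\vee(f\,h=\false\wedge R).\]
Decide the equation $(\lambda k:P.f\,k)=(\lambda k:P.\true)$. If it holds, then $f\,h=\true$ for every $h:P$. So $P\to Q$, and $R\to Q$.

Suppose that it fails, and let $h:P$. Its left side is convertible to $\lambda k:P.f\,h$, so $f\,h=\true$ would imply the equation. Hence $f\,h=\false$. So $P\to R$, and $Q\to R$.
\end{proof}

\begin{cor}\label{cor:lin}\leavevmode
\begin{enumerate}[\em(1)]
\item For every $P$, we have $\neg P\vee\neg\neg P$. Thus stable propositions are decidable.
\item For all $P$ and $Q$, we have $(P\to Q)\vee((P\to Q)\to P)$.
\end{enumerate}
\end{cor}
\begin{proof}
Compare $P$ with $\neg P$ for (1), and with $P\to Q$ for (2).
\end{proof}

The second disjunct in (2) is the usual way to say, in G\"odel logics, that $P$ is strictly truer than $Q$. The two disjuncts hold together only if $P$ and $Q$ are both true.

Equations and negations are stable, and stability is preserved by conjunction, by universal quantification and by adding hypotheses. We use these sources of decidability without further comment.

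\subsection{Markov's principle}

\begin{thm}\label{thm:markov}
$\T+\AC$ proves $\neg\neg(\exists n.Q\,n)\to\exists n.Q\,n$ for every decidable $Q:\nat\to\prop$. It proves that every formula of first-order arithmetic is decidable.
\end{thm}
\begin{proof}
Let $M\equiv\exists n.Q\,n$ and assume $\neg\neg M$. We view $M\to\nat$ as a type of partial numbers, and define
\[\bar n\equiv\lambda h:M.n,\qquad x^+\equiv\lambda h:M.\mathsf S\,(x\,h),\qquad \tot\,x\equiv\exists n.\forall h:M.\ x\,h=n.\]
By AC there is $f:M\to\nat$ with $\forall h.Q\,(f\,h)$. Let $u\equiv\lambda h.f\,h$. Then
\[\tot\,\bar0,\qquad \tot\,x\to\tot\,x^+,\qquad \tot\,u\to M.\]
The first two are clear. For the third, if $\forall h.f\,h=n$ then $M\to Q\,n$. Hence $\neg\neg Q\,n$, and so $Q\,n$.

By Corollary~\ref{cor:lin}(2) and AC, there is $d:(M\to\nat)\to\bool$ with
\[d\,x=\true\to(\tot\,x\to M),\qquad d\,x=\false\to((\tot\,x\to M)\to\tot\,x).\]
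If $d\,\bar0=\true$ or $d\,u=\false$, then $M$ follows at once. So assume that $d\,\bar0=\false$ and $d\,u=\true$.

Given $h:M$, we have $u\conv\overline{f\,h}$ by Lemma~\ref{lem:irr}(1). The sequence $n\mapsto d\,\bar n$ is thus $\false$ at $0$ and $\true$ at $f\,h$. By induction, there is $n$ with $d\,\bar n=\false$ and $d\,\overline{\mathsf S\,n}=\true$. By AC there is $g:M\to\nat$ such that $g\,h$ is such an $n$ for every $h:M$.

Let $x\equiv\lambda h.g\,h$. Given $h:M$, we have $x\conv\overline{g\,h}$ and $x^+\conv\overline{\mathsf S\,(g\,h)}$. Therefore $M$ implies
\[d\,x=\false\ \wedge\ d\,x^+=\true.\]
This conjunction is stable and we have $\neg\neg M$, so it holds outright. Its second half gives $\tot\,x^+\to M$, hence $\tot\,x\to M$. Its first half then gives $\tot\,x$, and $M$ follows.

For the last claim, quantifying a decidable predicate over $\nat$ now gives a stable proposition, which is decidable. We conclude by induction on the formula.
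\end{proof}

\section{A classical fragment}\label{sec:classical}

\noindent In this section we reason in $\T+\AC+\SEL$. We isolate a part of the theory in which ordinary set-theoretic arguments are available.

\subsection{Searchable sets}

\begin{defi}
A {\em set} $X$ is a type $\car X$ in some $\type(i)$, called its carrier, with a decidable predicate written $x\in X$. A type is regarded as a set with the true predicate. A set $X$ is {\em searchable} if it has a member and, for every decidable predicate $Q$,
\[\neg\neg(\exists x\in X.Q\,x)\to\exists x\in X.Q\,x.\]
\end{defi}

Clearly $\bool$ is searchable. So is $\nat$, by Theorem~\ref{thm:markov}.

\begin{lem}\label{lem:search}
Let $X$ be searchable, $Q$ a decidable predicate, and $G,R:\prop$.
\begin{enumerate}[\em(1)]
\item Both $\exists x\in X.Q\,x$ and $\forall x\in X.Q\,x$ are decidable.
\item If $\forall x\in X.(Q\,x\vee G)$, then $(\forall x\in X.Q\,x)\vee G$.
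\item If $\neg\neg R$ and $F:R\to\car X$ takes its values in $X$, then there is $x\in X$ with $\forall h.F\,h=x$.
\end{enumerate}
\end{lem}
\begin{proof}
The propositions in (1) are stable. For (2), decide $\exists x\in X.\neg Q\,x$. For (3), the predicate $\forall h.F\,h=x$ is decidable. Given $h':R$, it holds of $x=F\,h'$ by Lemma~\ref{lem:irr}(1). So searchability applies.
\end{proof}

\begin{lem}[Function sets]\label{lem:exp}
Let $X$ be any set and $Y$ a searchable set. There is a searchable set $Y^X$, with carrier $\car X\to\car Y$, whose members map $X$ into $Y$, and such that every function mapping $X$ into $Y$ agrees on $X$ with exactly one member.
\end{lem}
\begin{proof}
Agreement on $X$ is a decidable equivalence relation on $\car X\to\car Y$. Let $r$ be a representative function for it. Let $f\in Y^X$ mean that $f$ maps $X$ into $Y$ and $r\,f=f$. This is decidable, it has the stated property, and the representative of a constant function with value in $Y$ is a member.

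Let $Q$ be decidable, let $R\equiv\exists f\in Y^X.Q\,f$, and assume $\neg\neg R$. By AC there is $F$ with $F\,h\in Y^X$ and $Q\,(F\,h)$ for all $h:R$. For each $x\in X$, Lemma~\ref{lem:search}(3) gives $y\in Y$ with $\forall h.F\,h\,x=y$. For $x\notin X$ take any $y\in Y$. By AC we obtain a function $g$ with values in $Y$ which agrees on $X$ with every $F\,h$. Then $r\,g\in Y^X$, and $r\,g=F\,h$ for every $h:R$. So $R\to Q\,(r\,g)$, and $Q\,(r\,g)$ follows by stability.
\end{proof}

We write $\Pow(X)$ for $\bool^X$ and call its members {\em subsets} of $X$. Note that $\Pow(X)$ is searchable even when $X$ is not.

Searchable sets satisfy classical higher-order logic with extensionality, choice and infinity. Indeed, a formula built from decidable propositions by connectives and by quantifiers over searchable sets is decidable, by Lemma~\ref{lem:search}(1). Function sets are extensional. A choice function given by AC, with a default value outside $X$, can be replaced by its representative in $Y^X$. Taking $Y=\bool$, every decidable predicate defines a subset. From now on, to argue {\em classically} is to argue in this way. Any decidable predicate of $\T$ may serve as a parameter, whatever the quantifiers in its definition.

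\subsection{Universes and inaccessible cardinals}

\begin{lem}\label{lem:inacc}
For each $i$ there is a searchable set $Z_i$, with carrier in $\type(i+1)$, such that classically the following holds. Some subset of $Z_i$ has an inaccessible cardinality $\kappa_i$, and every searchable set with carrier in $\type(i)$ has cardinality less than $\kappa_i$. In particular $\kappa_i<\kappa_{i+1}$.
\end{lem}
\begin{proof}
Let $Y$ be a subset of a searchable set $Z$. Say that $f:A\to\car Z$ {\em covers} $Y$ if $\forall y\in Y.\neg\neg\exists a.f\,a=y$. Call $Y$ {\em small} if
\[\neg\neg\,\exists A:\type(i).\ \exists f:A\to\car Z.\ f\text{ covers }Y.\]
Smallness is stable, so it can be used as a parameter in classical arguments. For the same reason, when proving that a set is small we may remove the outer double negation of a hypothesis. We establish four properties.

\smallskip
(a) {\em A searchable set with carrier in $\type(i)$ is small. Subsets and images of small sets are small.} Use the identity, the same cover, and a composite, respectively.

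\smallskip
(b) {\em If $Y$ is small, so is the set of its subsets.} Let $f:A\to\car Z$ cover $Y$. By AC there is a function sending each $u:A\to\bool$ to the subset
\[\{z\in Z\mid\neg\neg\exists a.\ u\,a=\true\wedge f\,a=z\}.\]
It takes the value $Y'\subseteq Y$ at any $u$ such that $u\,a=\true\leftrightarrow f\,a\in Y'$.

\smallskip
(c) {\em If $Y$ is small and $(Y_y)_{y\in Y}$ is a family of small subsets of $Z$, then its union is small.} Let $f:A\to\car Z$ cover $Y$, and put
\[C\equiv\Sigma B:\type(i).(B\to\car Z),\qquad A'\equiv\{a:A\mid\exists c:C.\ \pi_2c\text{ covers }Y_{f\,a}\}.\]
By AC there is $c:A'\to C$ such that $\pi_2(c\,a')$ covers $Y_{f(\pi_1a')}$ for every $a'$. The type $\Sigma a':A'.\pi_1(c\,a')$ is in $\type(i)$. We claim that the function $v\mapsto\pi_2(c\,(\pi_1v))\,(\pi_2v)$ on this type covers the union. Let $y\in Y$ and $z\in Y_y$. As the goal is a negation, we may take in turn $a$ with $f\,a=y$, a proof $p$ making $\pair ap$ an element of $A'$, and $b$ with $\pi_2(c\,\pair ap)\,b=z$. Then $\pair{\pair ap}b$ is sent to $z$.

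\smallskip
(d) {\em The set $Z_i\equiv\Pow(\Sigma B:\type(i).B)$ is not small.} Suppose that $A:\type(i)$ and that $f:A\to\car{Z_i}$ covers it. Let $g\in Z_i$ be given by
\[g\,z=\true\ \leftrightarrow\ \forall a.\ (z=\pair Aa\to f\,a\,z=\false).\]
By Lemma~\ref{lem:irr}(3), $g\,\pair Aa=\true\leftrightarrow f\,a\,\pair Aa=\false$. So $f\,a\neq g$ for every $a$, a contradiction.

\smallskip
Now argue classically. By (d), we can let $\kappa_i$ be the least cardinality of a subset of $Z_i$ which is not small. By (a), a set is small if and only if its cardinality is less than $\kappa_i$. Since $\nat$ is small, $\kappa_i$ is uncountable. It is a strong limit by (b) and regular by (c).
\end{proof}

\begin{rem}\label{rem:zfc}
This gives access to the theorems of ZFC, through a standard construction of classical higher-order logic with choice. Given a set of inaccessible cardinality $\kappa$, the well-founded extensional relations of size less than $\kappa$ code a model $V_\kappa$ of ZFC. This model is full: any fewer than $\kappa$ of its elements are the members of one of its elements. Hence power sets, function spaces and inaccessibility below $\kappa$ have their true meaning in it. Moreover, if $\lambda<\kappa$ is inaccessible, every structure of size less than $\lambda$ has an isomorphic copy in $V_\lambda$.
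\end{rem}

\section{Semantics over ordinals}\label{sec:sem}

\noindent We now leave the type theory and work in ZFC. We recall Park's staged sets~\cite[\S\S2--4]{Park}. Park treats a theory with typed conversion. Since conversion in $\T$ acts on raw terms, we check soundness by a partial interpretation, following the method of~\cite[\S7]{W}.

\subsection{Notations}
Fix inaccessible cardinals $\kappa_0<\dots<\kappa_n$ and an ordinal $\alpha$ with $0<\alpha<\kappa_0$. The ordinals $w<\alpha$ are {\em stages}. A {\em truth value} is an ordinal $a\le\alpha$, thought of as the first stage at which a proposition holds. Thus $0$ is true and $\alpha$ is false. Let $a\Rightarrow b$ be $0$ if $b\le a$, and $b$ otherwise. Then
\begin{equation}\label{eq:adj}
(a\Rightarrow b)\le w\quad\text{if and only if}\quad b\le\max(a,w).
\end{equation}

A {\em staged set} is a set $X$ with a {\em birthday} function $\nu:X\to\alpha$. We write $\Delta X$ for $X$ with all birthdays $0$. For $a<\alpha$, the staged set $[a]$ has the single element $\emptyset$, born at $a$. The staged set $[\alpha]$ is empty. Given a staged set $X$ and staged sets $(Y_x)_{x\in X}$, we define three more.
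\begin{enumerate}[$\bullet$]
\item $\Sigma(X,Y)$ consists of the pairs $(x,y)$ with $y\in Y_x$, born at $\max(\nu x,\nu y)$.
\item $\Pi^\diamond(X,Y)$ consists of the $f\in\prod_xY_x$ for which $\sup_x(\nu x\Rightarrow\nu f(x))<\alpha$. This supremum is the birthday of $f$.
\item $\Pi^*(X,Y)$ is $[\sup_x(\nu x\Rightarrow c_x)]$, provided that each $Y_x$ is of the form $[c_x]$.
\end{enumerate}

\subsection{Construction}
We define $\sem t_\I$ for a raw term $t$ and an assignment $\I$. A term of tag $*$ denotes $\emptyset$. For the other terms the clauses are as follows. Each applies only when the values it mentions are defined and have the required form.
\begin{enumerate}[$\bullet$]
\item $\sem\prop=\Delta\{[a]\mid a\le\alpha\}$, $\sem\bool=\Delta\{0,1\}$ and $\sem\nat=\Delta\omega$. For $i\le n$, $\sem{\type(i)}$ is $\Delta$ of the set of staged sets in $V_{\kappa_i}$.
\item Sums and products are interpreted by $\Sigma$, $\Pi^\diamond$ and $\Pi^*$.
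\item $\sem x_\I=\I(x)$, and $\sem{\lambda x:A.t}_\I$ is the function $a\mapsto\sem t_{\I;x\leftarrow a}$ with domain $\sem A_\I$.
\item Pairs, projections and application are the set-theoretic ones. A function can be applied only to a member of its domain.
\item Constructors and recursors denote the evident curried functions, with the domains prescribed by their types. So does $\eqrec$, which returns its argument $p$.
\end{enumerate}
A proposition has {\em value} $a$ if it denotes $[a]$.

\begin{lem}[Values]\label{lem:values}
Implication, conjunction and disjunction are interpreted by $\Rightarrow$, $\max$ and $\min$, and $\bot$ by $\alpha$. If $R\,y$ has value $r_y$, then $\exists y:B.R\,y$ has value $m=\min_y\max(\nu y,r_y)$, where $\min\emptyset=\alpha$. An equation has value $0$ if its two sides have the same denotation, and $\alpha$ otherwise.
\end{lem}
\begin{proof}
The case of implication is immediate. If $Q$ has value $q$, then $\forall y.(R\,y\to Q)$ has value $m\Rightarrow q$. So the existential statement has value $\sup_q((m\Rightarrow q)\Rightarrow q)$. The term under the supremum is $q$ for $q\le m$ and $0$ otherwise, which gives $m$. The same computation handles $\wedge$, $\vee$ and $\bot$. Finally, every function into $\sem\prop$ is born at $0$, so two distinct elements are separated by a predicate born at $0$ which has the values $0$ and $\alpha$ on them.
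\end{proof}

\begin{lem}[Invariance]\label{lem:inv}
If $\sem t_\I$ is defined and $t$ reduces to $t'$, then $\sem{t'}_\I$ is defined and equal to it. Hence convertible terms have the same denotation whenever both have one.
\end{lem}
\begin{proof}
If $x$ and $u$ have the same tag and $\sem u_\I$ is defined, an induction on $t$ shows that $\sem{t[x\setminus u]}_\I=\sem t_{\I;x\leftarrow\sem u_\I}$, one side being defined when the other is.

We now treat one reduction step, by induction on $t$. The terms $t$ and $t'$ have the same tag, and if it is $*$ both denote $\emptyset$. Otherwise, a step inside a subterm is covered by the induction hypothesis. If $t$ is the contracted $\beta$-redex, its argument lies in the domain of the function because $\sem t_\I$ is defined, and the substitution equation applies. The rules for projections, recursors and $\eqrec$ hold by definition. The last claim follows by Church--Rosser.
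\end{proof}

Say that $\I$ {\em satisfies $\Gamma$ at stage $w$} if, for every $x:A$ in $\Gamma$, $\I(x)$ is an element of $\sem A_\I$ with birthday at most $w$.

\begin{lem}[Soundness]\label{lem:sound}
Suppose that $\Gamma\vdash t:A$ has a derivation in $\T+\AC+\EXT$ which mentions no sort above $\type(n)$. If $\I$ satisfies $\Gamma$ at stage $w$, then $\sem t_\I$ is an element of $\sem A_\I$ with birthday at most $w$, both being defined.
\end{lem}
\begin{proof}
By induction on the derivation. The formation rules hold because the $\kappa_i$ are inaccessible and the elements of sorts are born at $0$.

For an abstraction over $x:B$, extending $\I$ by $b\in\sem B_\I$ satisfies the longer context at stage $\max(w,\nu b)$. The body is therefore born by that stage, and~\eqref{eq:adj} bounds the supremum in $\Pi^\diamond$ or $\Pi^*$ by $w$. Application uses~\eqref{eq:adj} in the other direction. In both rules the function has tag $*$ exactly when the product is a $\Pi^*$. The rules for variables and pairs are immediate.

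In the conversion rule, Church--Rosser shows that the two types are either convertible, or reduce to $\Pi\vec x:\vec C.\type(i)$ and $\Pi\vec x:\vec C.\type(j)$ with $i\le j$. By Lemma~\ref{lem:inv}, the first denotation is included in the second, with the same birthdays.

For recursion and induction on $\nat$, an induction on the number shows that the result is born no later than the later of the base case and the step function. The case of $\bool$ is similar. The last argument of $\eqrec$ ranges over an empty set unless $a$ and $b$ have the same denotation, so returning $p$ is correct.

For AC, suppose that its hypothesis has value $v<\alpha$. Minima of ordinals are attained. So by Lemma~\ref{lem:values} we can choose, for each $x$, an element $f(x)$ such that both $\nu f(x)$ and the value of $R\,x\,f(x)$ are at most $\max(v,\nu x)$. By~\eqref{eq:adj}, $f$ is born by stage $v$ and the conclusion has value at most $v$. For EXT, two different functions differ at some $x$, and $\nu x<\alpha$. The hypothesis then has value $\alpha$.
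\end{proof}

In particular, a closed provable proposition has value $0$. The value of EM is $0$ for $\alpha=1$. It is $\alpha$ for $\alpha=\omega$, which is Park's result.

In Theorem~\ref{thm:prop} and Corollary~\ref{cor:dec} we assume, as in~\cite{W}, that there are infinitely many inaccessible cardinals.

\begin{thm}\label{thm:prop}
A propositional formula, with its variables quantified over $\prop$, is provable in $\T+\AC$ if and only if it is a theorem of G\"odel--Dummett logic. The same holds for $\T+\AC+\EXT$.
\end{thm}
\begin{proof}
One direction is Lemma~\ref{lem:lin}. Conversely, by Lemmas~\ref{lem:values} and~\ref{lem:sound} with $\alpha$ finite, a provable formula is valid in every finite linearly ordered Heyting algebra. By Dummett's theorem~\cite{Dum}, these formulas are exactly the theorems of G\"odel--Dummett logic.
\end{proof}

\subsection{Second-order sentences}
The formulas of second-order logic are
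\[\varphi\ ::=\ X\,x_1\dots x_k\ \mid\ \varphi\to\varphi\ \mid\ \forall x.\varphi\ \mid\ \forall X.\varphi,\]
where $X$ is a predicate variable of arity $k\ge0$. The other connectives, $\exists$ and equality are defined impredicatively. Given a type $A$, we read a formula in $\T$ with $x:A$ and $X:A\to\dots\to A\to\prop$. A theory proves a sentence {\em at level $i$} if it proves it for a variable $A:\type(i)$. Note that SEL is such a sentence.

\begin{defi}
An {\em ordinal model} consists of an ordinal $\alpha>0$, a set $D$ and a function $\nu:D\to\alpha+1$. Individual variables range over $D$, and $k$-ary predicate variables over all functions $D^k\to\alpha+1$. Values are defined by
\[
\begin{array}{rclcrcl}
\|X\,\vec x\|&=&X(\vec x),&\quad&\|\varphi\to\psi\|&=&\|\varphi\|\Rightarrow\|\psi\|,\\[3pt]
\|\forall X.\varphi\|&=&\sup_X\|\varphi\|,&&\|\forall x.\varphi\|&=&\sup_x(\nu x\Rightarrow\|\varphi\|).
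\end{array}
\]
A sentence {\em holds} in the model if its value is $0$. We write $\Val_n(\varphi)$ for the following statement of set theory: for all inaccessible $\kappa_0<\dots<\kappa_n$, the sentence $\varphi$ holds in every ordinal model belonging to $V_{\kappa_0}$.
\end{defi}

This is full Kripke semantics on the frame $\alpha$. The domain at $w$ is $\{x\mid\nu x\le w\}$, and $w$ forces $\varphi$ when $\|\varphi\|\le w$. Elements with $\nu x=\alpha$ contribute $0$ to the supremum, and deleting them does not change the value of any sentence.

\begin{cor}\label{cor:sound}
If $\T+\AC+\EXT$ proves $\varphi$ at some level, then {\em ZFC} proves $\Val_n(\varphi)$ for some $n$.
\end{cor}
\begin{proof}
Let $n$ bound the sorts in the derivation, and argue in ZFC. Take an ordinal model in $V_{\kappa_0}$ and delete the elements with $\nu x=\alpha$. What remains is a staged set, which we assign to $A$. The value of $\varphi$ as a proposition of $\T$ is then $\|\varphi\|$, and it is $0$ by Lemma~\ref{lem:sound}.
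\end{proof}

\section{Completeness}\label{sec:comp}

\noindent We return to $\T+\AC+\SEL$ and fix a type $A:\type(i)$, over which all formulas are read.

\subsection{Naming propositions and individuals}
The types $\prop$ and $A$ are not known to be searchable. We replace them by
\[K\equiv\Pow(\prop),\qquad D\equiv\Pow(A),\]
which are searchable sets with carriers in $\type(i)$. Equality is decidable, so singletons are subsets. By AC there are functions sending $P:\prop$ to its singleton $\code P\in K$, and $a:A$ to its singleton $\{a\}\in D$. Define
\[\rho\,k\equiv\exists P:\prop.\ P\in k\wedge P,\qquad E\,x\equiv\exists a:A.\ x=\{a\}.\]
Then $\rho\,\code P\leftrightarrow P$. Let $K_0\equiv K$ and $K_{k+1}\equiv K_k^D$. We translate formulas so that all their quantifiers range over searchable sets:
\[
\begin{array}{rclcrcl}
(X\,\vec x)^\circ&\equiv&\rho\,(X\,\vec x),&\quad&(\varphi\to\psi)^\circ&\equiv&\varphi^\circ\to\psi^\circ,\\[3pt]
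(\forall X.\varphi)^\circ&\equiv&\forall X\in K_k.\ \varphi^\circ,&&(\forall x.\varphi)^\circ&\equiv&\forall x\in D.\ E\,x\to\varphi^\circ,
\end{array}
\]
where $k$ is the arity of $X$.

\begin{lem}\label{lem:names}
For every sentence $\varphi$, we have $\varphi^\circ\leftrightarrow\varphi$.
\end{lem}
\begin{proof}
Say that $X\in K_k$ {\em names} the $k$-ary predicate $P$ on $A$ if
\[\rho\,(X\,\{a_1\}\dots\{a_k\})\leftrightarrow P\,\vec a\]
for all $\vec a$. Every $X$ names a predicate. Conversely, as $a\mapsto\{a\}$ is injective, $P$ is named by the member of $K_k$ which sends $\vec x$ to
\[\code{\exists\vec a.\ x_1=\{a_1\}\wedge\dots\wedge x_k=\{a_k\}\wedge P\,\vec a}.\]
An induction on $\psi$ now shows that $\psi$ holds of given individuals and predicates if and only if $\psi^\circ$ holds of their singletons and of any names for them.
\end{proof}

\subsection{The ordinal of propositions}
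In the next lemma, the hypothesis says that we can decide what follows from $H$, except that a wrong negative answer yields $G$. Using a proposition in place of absurdity in this way is in the spirit of Friedman's translation~\cite{Fri}.

\begin{lem}[Reflection]\label{lem:refl}
Let $\varphi$ be a sentence such that {\em ZFC} proves $\Val_n(\varphi)$. Then $\T+\AC+\SEL$ proves, for all $H,G:\prop$,
\[\bigl(\forall P:\prop.\ (H\to P)\vee((H\to P)\to G)\bigr)\ \to\ (H\to\varphi)\vee G.\]
\end{lem}
\begin{proof}
By the hypothesis and AC, there is $d:\prop\to\bool$ such that, for all $P$,
\begin{gather}
d\,P=\true\ \to\ (H\to P),\label{eq:d1}\\
(H\to P)\ \to\ (d\,P=\true)\vee G.\label{eq:d2}
\end{gather}
Define a decidable relation on $K$ by
\[k\preceq l\ \equiv\ \bigl(d\,(\rho\,l\to\rho\,k)=\true\bigr),\]
and consider the following statements.
\begin{enumerate}[(C1)]
\item The relation $\preceq$ is transitive.
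\item Every nonempty $S\in\Pow(K)$ has a member $k$ with $k\preceq l$ for all $l\in S$.
\item For all $k,l\in K$, either $l\preceq k$ or $d\,((\rho\,k\to\rho\,l)\to\rho\,l)=\true$.
\item For all $S\in\Pow(K)$ and $k\in S$, we have $k\preceq\code{\forall l\in S.\rho\,l}$.
\end{enumerate}

\smallskip\noindent{\em Step 1: either $G$ holds, or all four statements do.}
Each statement is the universal quantification of a decidable predicate over searchable sets. By Lemma~\ref{lem:search}(2), it suffices to prove the disjunction of each instance with $G$.

For (C1), if $k\preceq l\preceq m$ then $H\to\rho\,m\to\rho\,k$ by~\eqref{eq:d1}, and we apply~\eqref{eq:d2}. For (C4) we apply~\eqref{eq:d2} directly. For (C3), Corollary~\ref{cor:lin}(2) gives $\rho\,k\to\rho\,l$ or $(\rho\,k\to\rho\,l)\to\rho\,k$. The latter implies $(\rho\,k\to\rho\,l)\to\rho\,l$, so in both cases~\eqref{eq:d2} applies.

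For (C2), let $S$ be nonempty and put $R\equiv\exists l\in S.\rho\,l$. We first find $k\in S$ with $R\to\rho\,k$. If $\neg R$, any member of $S$ will do. Otherwise $\neg\neg R$. By AC there is $F:R\to\car K$ with $F\,h\in S$ and $\rho\,(F\,h)$ for all $h$. Lemma~\ref{lem:search}(3) gives $k\in K$ with $\forall h.F\,h=k$. Then $R\to\rho\,k$, and $k\in S$ by stability. Now every $l\in S$ satisfies $\rho\,l\to\rho\,k$, hence $(k\preceq l)\vee G$ by~\eqref{eq:d2}. By Lemma~\ref{lem:search}(2), either $G$ holds or $k$ is as required.

If $G$ holds we are done. So assume (C1)--(C4). We assume $H$ as well, and prove $\varphi$. By~\eqref{eq:d1},
\begin{equation}\label{eq:mono}
k\preceq l\ \to\ (\rho\,l\to\rho\,k).
\end{equation}

\smallskip\noindent{\em Step 2: an ordinal model.}
We argue classically. By (C1) and (C2), $\preceq$ is a total preorder whose quotient is well-ordered. By (C4) for $S=K$, the quotient has a greatest element. So we may write it as $\alpha+1$. By~\eqref{eq:mono}, $\rho$ is well defined on $\alpha+1$ up to logical equivalence.

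If $\alpha=0$, then $\code\bot\preceq\code\top$, and~\eqref{eq:mono} gives $\bot$. So $\alpha>0$. For $x\in D$, let $\nu x$ be the class of $\code{E\,x}$. Then $(\alpha,D,\nu)$ is an ordinal model, of cardinality less than the $\kappa_i$ of Lemma~\ref{lem:inacc}.

By Remark~\ref{rem:zfc}, the model $V_{\kappa_{i+n+1}}$ satisfies ZFC, hence $\Val_n(\varphi)$. It contains the inaccessibles $\kappa_i<\dots<\kappa_{i+n}$, and a copy of $(\alpha,D,\nu)$ lies in $V_{\kappa_i}$. Being full, it computes the value of $\varphi$ correctly. Therefore $\|\varphi\|=0$ in $(\alpha,D,\nu)$.

\smallskip\noindent{\em Step 3: from values to propositions.}
For $a,b\in\alpha+1$ and any subset $S$ of $\alpha+1$, we claim that
\[\rho\,0,\qquad \rho\,(a\Rightarrow b)\leftrightarrow(\rho\,a\to\rho\,b),\qquad \rho\,(\sup S)\leftrightarrow\forall a\in S.\rho\,a.\]
The first follows from~\eqref{eq:mono}, since $0$ is below the class of $\code\top$.

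For the second, suppose first that $b\le a$. Then $a\Rightarrow b$ is $0$ and both sides hold. Otherwise $a\Rightarrow b$ is $b$. The implication from left to right is then trivial, and its converse follows from (C3) and~\eqref{eq:d1}.

For the third, the implication from left to right is~\eqref{eq:mono}. Conversely, let $S'\in\Pow(K)$ be the union of the classes in $S$. By (C4), the class of $\code{\forall l\in S'.\rho\,l}$ is an upper bound of $S$. So it lies above $\sup S$, and~\eqref{eq:mono} applies again.

These equivalences give $\rho\,\|\psi\|\leftrightarrow\psi^\circ$ for every subformula $\psi$ of $\varphi$, by induction on $\psi$. Here the free variables range over $D$ and the $K_k$, and on the left a member of $K_k$ is composed with the quotient map. In the case of $\forall x$ we use $\rho\,(\nu x)\leftrightarrow E\,x$. In the case of $\forall X$ we use that every function $D^k\to\alpha+1$ lifts to a member of $K_k$, by choice.

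Since $\|\varphi\|=0$, we obtain $\varphi^\circ$. By Lemma~\ref{lem:names}, $\varphi$ follows.
\end{proof}

\begin{thm}\label{thm:main}
For every sentence $\varphi$ of second-order logic and every level $i$, the following are equivalent.
\begin{enumerate}[\em(1)]
\item $\T+\AC+\SEL$ proves $\varphi$ at level $i$.
\item $\T+\AC+\EXT$ proves $\varphi$ at level $i$.
\item For some $n$, {\em ZFC} proves $\Val_n(\varphi)$.
\end{enumerate}
\end{thm}
\begin{proof}
Lemma~\ref{lem:sel} shows that (1) implies (2), and Corollary~\ref{cor:sound} that (2) implies (3). Assume (3). We apply Lemma~\ref{lem:refl} twice.

First take $G\equiv H$, with $H$ arbitrary. The hypothesis of the lemma is then Corollary~\ref{cor:lin}(2), so we obtain
\[\forall H:\prop.\ (H\to\varphi)\vee H.\]
Next take $H\equiv\top$ and $G\equiv\varphi$. The hypothesis of the lemma is now equivalent to $\forall P.\ P\vee(P\to\varphi)$, which we have just proved. Its conclusion is $(\top\to\varphi)\vee\varphi$, and $\varphi$ follows.
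\end{proof}

Provability in (3) cannot be replaced by truth in all ordinal models. Indeed $\EM\to\varphi$ holds in all of them exactly when $\varphi$ is valid in full classical second-order logic, and the set of these $\varphi$ is not recursively enumerable.

\begin{rem}[Higher orders]
The proofs are unchanged if there are finitely many sorts of individuals, and this covers extensional sentences of any finite order. To quantify over predicates of predicates, add a sort $B$ and a relation $\in$, under the hypothesis
\[\forall X.\exists b.\forall x.\ (x\in b\leftrightarrow X\,x).\]
The predicates on $A\to\prop$ which respect pointwise equivalence then correspond to the predicates on $B$ which respect having the same members. The hypothesis is satisfied by $B\equiv A\to\prop$, so $\T$ proves the original sentence equivalent to its translation. This step can be repeated, for any arity.
\end{rem}

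\subsection{Consequences}
First, the hypothesis SEL is the weakest possible.

\begin{cor}\label{cor:opt}
An extension of $\T+\AC$ proves, at every level, all sentences satisfying condition {\em(3)} of Theorem~\ref{thm:main} if and only if it proves $\SEL$.
\end{cor}
\begin{proof}
The sentence SEL satisfies (1), hence (3). The converse is the theorem.
\end{proof}

For second-order propositional logic, the reference to provability in ZFC disappears.

\begin{cor}\label{cor:dec}
Let $\varphi$ be a sentence whose variables all range over $\prop$. Then $\T+\AC+\EXT$ proves $\varphi$ if and only if $\|\varphi\|=0$ for every ordinal $\alpha>0$. This property of $\varphi$ is decidable. The same holds for $\T+\AC+\SEL$.
\end{cor}
\begin{proof}
The condition $\|\varphi\|=0$ is expressed by a first-order sentence about the order $\alpha+1$, computable from $\varphi$. If $\varphi$ is provable, this sentence is true for every countable $\alpha>0$ by Lemma~\ref{lem:sound}, hence for every $\alpha>0$ by the L\"owenheim--Skolem theorem.

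Doner, Mostowski and Tarski~\cite{DMT} proved that the first-order theory of well-orders is decidable, and that it is axiomatized by the axioms of linear orders and the least element scheme. So one can decide whether the sentence is true for all $\alpha>0$. If it is, then ZFC proves so, and Theorem~\ref{thm:main} applies.
\end{proof}

For instance, these theories prove that every proposition which is not refutable has an immediately stronger one:
\[\forall P.\ \neg P\vee\exists Q.\ \bigl(((P\to Q)\to P)\wedge\forall R.\ ((P\to R)\vee(R\to Q))\bigr).\]
If $P$ has value $p<\alpha$, give $Q$ the value $p+1$. The sentence fails when truth values form the real unit interval, so it is not a consequence of linearity alone.

Finally, although EM is not derivable, it proves nothing new about numbers and functions.

\begin{cor}
Let $\theta$ be a sentence of arithmetic in all finite types over $\nat$. If $\T+\AC+\EXT+\EM$ proves $\theta$, then so does $\T+\AC+\EXT$.
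\end{cor}
\begin{proof}
For $\alpha=1$ the model validates EM and gives the finite types their standard meaning. So for some $n$, ZFC proves $\theta$ from the existence of $n+1$ inaccessibles. Now reason in $\T+\AC+\EXT$. By EXT and Lemma~\ref{lem:exp}, the finite types are searchable sets, each arrow type being the whole function set. By Lemma~\ref{lem:inacc} and Remark~\ref{rem:zfc}, $\theta$ is true in the full model $V_{\kappa_{n+1}}$, and hence true.
\end{proof}

\section{Conclusion and further work}

\noindent With proof-irrelevant conversion, the axiom of choice makes arithmetic classical and orders propositions linearly. Once decidable equivalence relations have representatives, its second-order consequences are exactly the sentences provably valid over ordinals. Thus Park's models account for every principle of this kind that choice fails to prove, up to the incompleteness of set theory itself.

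Two questions remain. The first is whether $\T+\AC$ proves SEL. By Corollary~\ref{cor:opt}, this is equivalent to Theorem~\ref{thm:main} holding for choice alone, and we do not know the answer even when EM is added. The second concerns proof-irrelevance stated as an axiom, which is enough for Werner's theorem. Section~\ref{sec:alone} uses conversion under a binder, and we do not know whether linearity and Markov's principle can be derived in that weaker setting without EXT.

\end{document}
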